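\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\def\|{\,|\,}
\renewcommand\ge{\geqslant}\renewcommand\le{\leqslant}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\Z{\mathcal Z}
\newcommand\eps{\varepsilon}
\newcommand\barH{\overline{\boldsymbol H}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\begin{document}
\title{Sufficiency and sharpness of the book inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Csirmaz proved that a polymatroid on four elements which has an $n$-page
book extension over a two-element spine satisfies the {\em $n$-page book
inequalities}. He conjectured the converse, and checked it by computer for
$n\le9$. We prove the conjecture for every $n$ by constructing the
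extensions explicitly. The same construction characterizes the polymatroids
on five elements which have an $n,m$-copy over a two-element set with
two-element pages. We also show that the book inequalities are almost sharp
for random variables: a coefficient which they make exponentially small in a
parameter $y$ is at least $y^{-O(y)}$ in every valid inequality of the same
form. This solves a problem of G\'omez, Mej\'\i a and Montoya, and implies
that the closure of the entropy region of four or more random variables is
not semialgebraic.

\noindent{\bf Classification numbers:} 05B35, 14P10, 52B12, 94A17
\end{abstract}

\section{Introduction}\label{sec:intro}

The Shannon entropies of the non-empty subsets of $N$ discrete random
variables form a vector with $2^N-1$ coordinates. The closure $\barH_N$ of
the set of these vectors is a convex cone of polymatroids. Zhang and Yeung
\cite{zhang-yeung} showed that $\barH_4$ is not cut out by the Shannon
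inequalities, and Mat\'u\v s \cite{matus-infinite} showed that no finite list
of linear inequalities describes it.

Both results rest on adding conditionally independent copies of some of the
variables. Csirmaz \cite{book} called a polymatroid made of $n$ such copies
an {\em $n$-page book}. On four elements only books over a two-element spine
impose conditions. For these he proved the necessity of the {\em book
inequalities}, which include infinite families of Mat\'u\v s
\cite{matus-infinite} and of Dougherty, Freiling and Zeger \cite{dfz}, and
conjectured their sufficiency. The case $n=2$ is a theorem of Mat\'u\v s
\cite{matus-adhesive}, and the cases $n\le9$ were verified by computer in
\cite{book}. Recently E.~P.~Csirmaz and L.~Csirmaz \cite{five} studied a
five-variable version. They computed its first nine generations, proved two
infinite families of inequalities, and again conjectured completeness.

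The family of Dougherty et al also bears on the question whether $\barH_4$
is {\em semialgebraic}, that is, a finite Boolean combination of sets given
by polynomial inequalities. G\'omez, Mej\'\i a and Montoya \cite{gmm} showed
that it is not, provided that a certain conditional Ingleton inequality is
essentially conditional. The conclusion was announced in the preprint
\cite{gmm-preprint}, but the proviso remained open; see the account of Boege
and Bouthat \cite{boege-bouthat}, who proved that four jointly Gaussian
variables cannot establish it.

Section \ref{sec:notation} fixes the notation, and Section \ref{sec:book}
describes books in terms of three set functions on the pages. Section
\ref{sec:ineq} states the characterizations for four and five elements
(Theorems \ref{thm:four} and \ref{thm:five}), whose sufficiency parts are
proved in Section \ref{sec:suff}. Section \ref{sec:sharp} turns to random
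variables. Theorem \ref{thm:sharp} shows that the exponential decay in the
book inequalities is optimal up to a logarithmic factor in the exponent; we
do not know whether this factor is needed. The theorem settles the problem of
G\'omez et al, and so $\barH_N$ is not semialgebraic for any $N\ge4$ (Theorem
\ref{thm:semialg}).

\section{Definitions and notation}\label{sec:notation}

A {\em polymatroid} on a finite set $M$ is a non-decreasing submodular
function $g$ on the subsets of $M$ with $g(\emptyset)=0$. Unions are written
by juxtaposition. When $g$ is clear from the context we write
\begin{align*}
 (I\|K)&=g(IK)-g(K),\\
 (I,J\|K)&=g(IK)+g(JK)-g(IJK)-g(K),\\
 [abcd\|K]&=-(a,b\|K)+(a,b\|cK)+(a,b\|dK)+(c,d\|K),
\end{align*}
and drop $K$ when it is empty. Permuting the variables in the {\em Ingleton
expression} $[abcd]$ gives six different expressions. A function with
$g(\emptyset)=0$ is a polymatroid as soon as $(x\|M-x)\ge0$ and
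$(x,y\|K)\ge0$ for all distinct $x,y\in M$ and $K\subseteq M-xy$, see
\cite{yeung}. Disjoint sets $P_1,\dots,P_n$ are {\em totally independent over
$S$} if $(P_1\dots P_n\|S)=\sum_i(P_i\|S)$. We put $t^+=\max\{t,0\}$.
Logarithms are to base 2.

\subsection{Operations on polymatroids}

Non-negative combinations of polymatroids are polymatroids. So are {\em
pullbacks}, in which every element of the new ground set stands for a subset
of the old one. For $L\subseteq M$ and $0\le t\le g(L)$ the {\em principal
extension} adds a new element $z$ with
$$
   g(zJ)=\min\{g(J)+t,\ g(LJ)\},\qquad J\subseteq M.
$$
The result is a polymatroid \cite{lovasz,matus-csirmaz}. A polymatroid is
{\em representable} if $g(J)=\dim\sum_{x\in J}V_x$ for some subspaces $V_x$
of a finite-dimensional vector space.

\subsection{Natural coordinates}

On the ground set $abcd$ let $r^I_t(J)=\min\{t,|J-I|\}$. This is a uniform
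matroid together with the loops $I$, hence it is representable. The
polymatroid $\nu_{cd}$ takes the value 2 on singletons, 3 on pairs other than
$cd$, and 4 on the remaining non-empty sets; $\nu_{ab}$ is defined likewise.
The following facts go back to Mat\'u\v s and Studen\'y \cite{matus-studeny},
see also \cite{hrsv,matus-csirmaz}. Part b) is checked by substitution.

\begin{proposition}\label{prop:coord}
{\rm a)} A polymatroid on $abcd$ whose six Ingleton expressions are
non-negative is a non-negative combination of representable polymatroids.

{\rm b)} The fifteen functionals below and the polymatroids written under
them form dual bases ($x$ runs over $abcd$):
$$\begin{array}{cccccc}
 -[abcd]&(a,b\|c)&(a,c\|b)&(b,c\|a)&(c,d\|a)&(c,d\|b)\\[2pt]
 \nu_{cd}&r_1^c&r_1^{bd}&r_1^{ad}&r_2^b&r_2^a\\[8pt]
 (c,d)&(a,b\|d)&(a,d\|b)&(b,d\|a)&(a,b\|cd)&(x\|abcd-x)\\[2pt]
 r_1^\emptyset&r_1^d&r_1^{bc}&r_1^{ac}&r_3^\emptyset&r_1^{abcd-x}
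\end{array}$$
\end{proposition}

We call these functionals the {\em $[abcd]$-coordinates}. Substituting
$b,d,a,c$ for $a,b,c,d$ gives the $[bdac]$-coordinates, and so on. All
coordinates of a polymatroid are non-negative, except possibly the first one.

\section{Book extension}\label{sec:book}

The spine is always $ab$, and the {\em pages} are the disjoint sets
$P_i=c_id_i$, $1\le i\le n$.

\begin{definition}[\cite{book,five}]
An {\em $n$-page book extension} of a polymatroid $g$ on $abcd$ is a
polymatroid on $abP_1\dots P_n$ in which the pages are totally independent
over $ab$, and each $abc_id_i$ is a copy of $g$.

An {\em $n,m$-copy} of a polymatroid $f$ on $abcdz$ is a polymatroid on
$abP_1\dots P_nz_1\dots z_m$ in which $P_1,\dots,P_n,z_1,\dots,z_m$ are
totally independent over $ab$, each $abc_id_i$ is a copy of the restriction
of $f$ to $abcd$, and each $abz_j$ is a copy of the restriction of $f$ to
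$abz$.
\end{definition}

To treat the two notions together, we extend books by a {\em bookmark}: a
further element $z$ with $(z\|ab)=0$. Its {\em profile} is the triple
$\langle(a,z\|b),(b,z\|a),(a,b\|z)\rangle$. A non-negative combination of
$n$-page extensions with bookmarks is such an extension of the corresponding
combination of polymatroids, and the profiles combine in the same way.

Call a polymatroid on $abcd$ {\em plain} if it is a non-negative combination
of $\nu_{ab}$ and representable polymatroids.

\begin{proposition}\label{prop:plain}
Let $g$ be a polymatroid on $abcd$, and let $0\le u\le(a\|b)$,
$0\le v\le(b\|a)$.

{\rm a)} If $g$ is plain, then it has an $n$-page extension with a bookmark
of profile $\langle u,v,0\rangle$.

{\rm b)} Every $n$-page extension of $g$ can be given a bookmark of profile
$\langle u,v,(a,b)+\min\{u,v\}\rangle$.
\end{proposition}
\begin{proof}
a) It is enough to consider the summands of $g$. If $g$ is represented in
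$V$, write $V=(V_a+V_b)\oplus W$, and represent the book in
$(V_a+V_b)\oplus W^n$, using the $i$-th copy of $W$ for the $i$-th page. The
subspace $V_a\cap V_b$ is a bookmark of profile $\langle0,0,0\rangle$. If
$g=\nu_{ab}$, then $ab$ has full rank, so the pullback along $c_i\mapsto c$,
$d_i\mapsto d$ is a book extension. Here $(a,b)=0$, thus a loop has profile
$\langle0,0,0\rangle$. In both cases, letting $z$ stand for $a$, $b$ or $ab$
gives the other three corners of the rectangle of required profiles. The rest
follows by convexity.

b) Let $h$ be the extension, and assume $u\ge v$ by symmetry. Make a
principal extension with $L=a$, $t=u-v$, then one with $L=ab$, $t=v$, and let
$z$ stand for the two new elements. Then
$$
  h(zJ)=\min\{h(J)+u,\ h(aJ)+v,\ h(abJ)\}.
$$
Hence $h(z)=u$, $h(az)=h(a)+v$, $h(bz)=h(b)+u$ and $h(abz)=h(ab)$, which
gives the stated profile.
\end{proof}

Let $Q=P_1\dots P_nz$. A set $X\subseteq Q$ is {\em thin} if it contains no
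page, and $\tau(X)$ is the number of pages it meets. Given weights $u_x,v_x$
for $x\in\{c,d,z\}$, each $c_i$ inherits the weights of $c$ and each $d_i$
those of $d$. The total weights of $X$ are denoted by $u(X)$ and $v(X)$.

To a set function $h$ on $abQ$ we attach the following functions of
$X\subseteq Q$:
$$
  \alpha(X)=(a\|bX),\qquad \beta(X)=(b\|aX),\qquad \mu(X)=(a,b\|X),
$$
and $\gamma=\alpha+\beta+\mu$. Thus
\begin{equation}\label{eq:h}
  h(bX)=h(abX)-\alpha(X),\qquad h(aX)=h(abX)-\beta(X),\qquad
  h(X)=h(abX)-\gamma(X).
\end{equation}
Write $\partial_x\varphi(X)=\varphi(X)-\varphi(Xx)$. For distinct
$x,y\in Q-X$ we have
\begin{equation}\label{eq:dict}
\begin{aligned}
 (a,x\|bX)&=\partial_x\alpha(X), &\qquad
       (x,y\|bX)&=(x,y\|abX)+\partial_x\partial_y\alpha(X),\\
 (b,x\|aX)&=\partial_x\beta(X), &
       (x,y\|aX)&=(x,y\|abX)+\partial_x\partial_y\beta(X),\\
 (a,x\|X)&=\partial_x(\alpha+\mu)(X), &
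       (x,y\|X)&=(x,y\|abX)+\partial_x\partial_y\gamma(X),\\
 (b,x\|X)&=\partial_x(\beta+\mu)(X).
\end{aligned}
\end{equation}

\begin{lemma}\label{lemma:criterion}
Let $\eps>0$, let $\alpha,\beta,\mu$ be non-negative functions on the subsets
of $Q$ which are invariant under permuting the pages, and let
$\gamma=\alpha+\beta+\mu$. Suppose that
\begin{itemize}
\item[\rm(i)] $\alpha$, $\beta$, $\alpha+\mu$ and $\beta+\mu$ are
non-increasing;
\item[\rm(ii)] $\partial_x\partial_y\varphi\ge0$ for
$\varphi=\alpha,\beta,\gamma$ whenever the pair $xy$ is not a page;
\item[\rm(iii)] $\partial_{c_i}\partial_{d_i}\varphi\ge-\eps$ for
$\varphi=\alpha,\beta,\gamma$ and every $i$.
\end{itemize}
Then $h(abX)=\gamma(\emptyset)+\eps\tau(X)$ and (\ref{eq:h}) define a
polymatroid $h$. It is an $n$-page extension of its restriction to
$abc_1d_1$, with bookmark $z$.
\end{lemma}
\begin{proof}
We have $h(\emptyset)=0$ and $(a,b\|X)=\mu(X)\ge0$. The value of $(x,y\|abX)$
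is $\eps$ if $xy$ is a page, and 0 otherwise. Hence (i)--(iii) say that all
expressions in (\ref{eq:dict}) are non-negative. Deleting one element from
$abQ$ lowers $h$ by $\alpha(Q)$, $\beta(Q)$ or 0. So $h$ is a polymatroid.
Total independence and $(z\|ab)=0$ can be read off from the formula for
$h(abX)$.
\end{proof}

\section{Book inequalities}\label{sec:ineq}

For a polymatroid on $abcd$ or $abcdz$ we use the weights $u_x=(a,x\|b)$ and
$v_x=(b,x\|a)$, and put
$$
  \C=u_c+v_c,\qquad \D=u_d+v_d,\qquad \Z=u_z+v_z .
$$
The {\em swapped versions} of an inequality are obtained by
$a\leftrightarrow b$, by $c\leftrightarrow d$, or by both.

\begin{definition}[Book inequalities \cite{book}]
The collection $\B_n$ consists of the inequalities
\begin{equation}\label{eq:book1}
 (a,b\|c)+\sum_{\langle k,\ell\rangle\in s}\binom{k+\ell}{k}
   \big([abcd]+(k+1)\C+\ell\D\big)\ge0,
\end{equation}
where $s$ is a downward closed set of non-negative lattice points with
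$k+\ell\le n-2$, and of
\begin{equation}\label{eq:book2}
 (a,b\|d)+\ell\,[bdac]+\frac{\ell(\ell+1)}2\,\D\ge0,\qquad 1\le\ell\le n-1.
\end{equation}
\end{definition}

For $j\ge0$ and real $t$ define
$$
  \Phi_j(t)=\sum_{k+\ell<j}\binom{k+\ell}{k}(t-k\C-\ell\D)^+,\qquad
  \Psi_j(t)=\sum_{\ell<j}(t-\ell\D)^+,
$$
where $k,\ell\ge0$. Both functions are non-decreasing in $j$ and $t$, and
vanish if $j=0$ or $t\le0$. For $j\ge1$,
\begin{equation}\label{eq:rec}
  \Phi_j(t)=t^++\Phi_{j-1}(t-\C)+\Phi_{j-1}(t-\D),\qquad
  \Psi_j(t)=t^++\Psi_{j-1}(t-\D).
\end{equation}
As $\C,\D\ge0$, the lattice points which give a negative summand in
(\ref{eq:book1}) form a downward closed set, and this set yields the
strongest instance. The same reasoning applies to (\ref{eq:book2}). Thus a
polymatroid satisfies $\B_n$ exactly when
\begin{equation}\label{eq:closed}
  (a,b\|c)\ge\Phi_{n-1}(-[abcd]-\C)\quad\text{and}\quad
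  (a,b\|d)\ge\Psi_{n-1}(-[bdac]-\D).
\end{equation}

The first theorem is the book conjecture \cite[Conjecture 9]{book}.

\begin{theorem}\label{thm:four}
Let $n\ge1$. A polymatroid on $abcd$ has an $n$-page book extension over $ab$
if and only if it satisfies the inequalities in $\B_n$ and their swapped
versions.
\end{theorem}

\begin{theorem}\label{thm:five}
Let $n,m\ge1$. A polymatroid on $abcdz$ has an $n,m$-copy if and only if it
satisfies the inequalities in $\B_n$, the inequalities
\begin{equation}\label{eq:five}
  (a,b\|z)\ge\Phi_n(-[abcd]-\Z),\qquad (a,b\|z)\ge\Psi_n(-[bdac]-\Z),
\end{equation}
and all their swapped versions.
\end{theorem}

The necessary conditions come from \cite{book} and \cite{five}; what is new
is their sufficiency. We include a short form of the necessity argument of
\cite{book}, because it shows which values the constructions should aim at.

\begin{proof}[Proof of necessity]
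Let $h$ be an $n,m$-copy restricted to $abQ$ with $z=z_1$, or a book
extension with a loop $z$ added. By independence and (\ref{eq:dict}),
conditions (i) and (ii) of Lemma \ref{lemma:criterion} hold. Let $X$ be a
thin set which misses some page, and denote that page by $cd$. From
(\ref{eq:dict}),
\begin{align*}
 [abcd\|X]&=(c,d\|ab)+\gamma(Xcd)+\partial_c(\alpha+\beta)(X)
             -(\alpha+\beta)(Xd),\\
 [bdac\|X]&=\partial_c\gamma(Xd)+\partial_c\alpha(X)+\alpha(Xcd)+\beta(Xc)
             -(\alpha+\beta)(Xd).
\end{align*}
In both lines every term but the last is at most its value at $X=\emptyset$.
As $Xd$ is thin, (ii) shows that the last term exceeds its value at
$\emptyset$ by at most $u(X)+v(X)$. On the other hand, by definition,
$[abcd\|X]\ge\mu(Xc)+\mu(Xd)-\mu(X)$ and $[bdac\|X]\ge\mu(Xd)-\mu(X)$.
Therefore
\begin{align*}
 \mu(X)&\ge t+\mu(Xc)+\mu(Xd), & t&=-[abcd]-u(X)-v(X),\\
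 \mu(X)&\ge t'+\mu(Xd), & t'&=-[bdac]-u(X)-v(X).
\end{align*}
By induction on $j=n-\tau(X)$ we get $\mu(X)\ge\Phi_j(t)$ and
$\mu(X)\ge\Psi_j(t')$ for every thin $X$: these are trivial when $j=0$ or the
argument is not positive, and otherwise follow from (\ref{eq:rec}). Taking
$X=c_1$, $d_1$ and $z$ gives (\ref{eq:closed}) and (\ref{eq:five}). The
swapped versions follow by symmetry.
\end{proof}

\section{Sufficiency of book inequalities}\label{sec:suff}

We split a polymatroid into a plain part and an extremal part. The next lemma
supplies the extremal parts together with their books.

\begin{lemma}\label{lemma:main}
Let $n\ge1$ and $\eps>0$. Let $u_x,v_x$ for $x\in\{c,d,z\}$ be non-negative
numbers, and form $\C,\D,\Z,\Phi_j,\Psi_j$ from them.

{\rm a)} Let $g_0$ have the $[abcd]$-coordinates $-[abcd]=\eps$,
$(a,x\|b)=u_x$ and $(b,x\|a)=v_x$ for $x=c,d$,
$$
  (a,b\|c)=\Phi_{n-1}(\eps-\C),\qquad (a,b\|d)=\Phi_{n-1}(\eps-\D),
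$$
and let its other coordinates be zero. Put $\lambda=\Phi_n(\eps-\Z)$.

{\rm b)} Let $g_0$ have the $[bdac]$-coordinates
$$
  -[bdac]=\eps,\quad (a,d\|b)=u_d,\quad (b,d\|a)=v_d,\quad
  (a,b\|d)=\Psi_{n-1}(\eps-\D),
$$
and let its other coordinates be zero. Put $\lambda=\Psi_n(\eps-\Z)$.

In both cases $g_0$ is a polymatroid, and it has an $n$-page extension with a
bookmark of profile
$$
  \big\langle\min\{u_z,(a\|b)\},\ \min\{v_z,(b\|a)\},\ \lambda\big\rangle,
$$
where $(a\|b)$ and $(b\|a)$ are evaluated in $g_0$.
\end{lemma}

We derive the two theorems first.

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:four}]
Let $g$ satisfy $\B_n$ and its swapped versions. We show that $g=g_0+g_1$,
where $g_1$ is plain, and $g_0$ is either zero or is given by Lemma
\ref{lemma:main} with the weights of $g$.

If no Ingleton expression is negative, then $g$ is plain by Proposition
\ref{prop:coord}\,a). If $[cdab]<0$, then all $[cdab]$-coordinates of $g$ are
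non-negative, so $g$ is plain by Proposition \ref{prop:coord}\,b). In these
cases let $g_0=0$.

If $[abcd]<0$, take $g_0$ from part a) of the lemma with $\eps=-[abcd]$. The
remaining four Ingleton expressions are $[bdac]$ and its swapped versions, so
in the last case we may assume $[bdac]<0$. Then take $g_0$ from part b) with
$\eps=-[bdac]$. In either case the first coordinate of $g_1=g-g_0$ is zero,
and its other coordinates are non-negative by the Shannon inequalities and by
(\ref{eq:closed}) with its swapped versions. So $g_1$ is plain by Proposition
\ref{prop:coord}\,b).

By Lemma \ref{lemma:main} (with $u_z=v_z=0$) and Proposition
\ref{prop:plain}\,a), both $g_0$ and $g_1$ have $n$-page extensions. Their
sum is an $n$-page extension of $g$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:five}]
Let $f$ satisfy the inequalities, let $g$ be its restriction to $abcd$, and
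let $u_z,v_z,\kappa$ be the values of $(a,z\|b)$, $(b,z\|a)$, $(a,b\|z)$ in
$f$. The Shannon inequalities give
$$
  u_z\le(a\|b),\qquad v_z\le(b\|a),\qquad \kappa\le(a,b)+\min\{u_z,v_z\}.
$$
Write $g=g_0+g_1$ as above. Let $\langle u',v',\lambda\rangle$ be the profile
provided by Lemma \ref{lemma:main}, or the zero triple if $g_0=0$. The
numbers $u_z-u'$ and $v_z-v'$ are non-negative, and do not exceed the values
of $(a\|b)$ and $(b\|a)$ in $g_1$. Applying Proposition \ref{prop:plain}\,a)
to $g_1$ and adding, we get an extension of $g$ with a bookmark of profile
$\langle u_z,v_z,\lambda\rangle$. Here $\lambda\le\kappa$ by (\ref{eq:five}).
A convex combination with the extension from Proposition
\ref{prop:plain}\,b) therefore has the profile $\langle
u_z,v_z,\kappa\rangle$.

Replace $z$ by $m$ elements $z_1,\dots,z_m$, each standing for $z$, and add
$(f(abz)-f(ab))\cdot|J\cap z_1\dots z_m|$ to the rank of every set $J$. The
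pages and the $z_j$ are totally independent over $ab$. A polymatroid on $abz$
is determined by its restriction to $ab$ and the values $(z\|ab)$,
$(a,z\|b)$, $(b,z\|a)$, $(a,b\|z)$. On each $abz_j$ these agree with those of
$f$, so we have an $n,m$-copy.
\end{proof}

It remains to prove the lemma. We use the function
$$
   F(u,v)=(\eps-u)^++(\eps-v)^+-(\eps-u-v)^+,\qquad u,v\ge0 .
$$
It is symmetric, and equals $(\eps-u)^++\min\{u,(\eps-v)^+\}$. Consequently
\begin{equation}\label{eq:F}
  F\text{ is non-increasing in both variables, and }
  (\eps-u)^+\le F(u,v)\le\eps .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemma:main}, part {\rm a)}]
Let $\alpha$, $\beta$ and $\mu$ vanish on sets which are not thin. For thin
$X$ put $t(X)=\eps-u(X)-v(X)$ and
\begin{align*}
  \alpha(X)&=(\eps+u_c+u_d-u(X))^+,\\
  \beta(X)&=(\eps+v_c+v_d-v(X))^+,\\
  \mu(X)&=\Phi_{n-\tau(X)}(t(X)).
\end{align*}
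If a thin set $X$ misses $P_i$, then by (\ref{eq:rec})
\begin{equation}\label{eq:murec}
  \mu(X)=t(X)^++\mu(Xc_i)+\mu(Xd_i).
\end{equation}
We check the conditions of Lemma \ref{lemma:criterion}. All three functions
are non-increasing, which gives (i).

For (ii) it suffices to treat $\varphi=\alpha,\beta,\mu$. Suppose $xy$ is not
a page. If $Xxy$ is not thin, then one of $Xx$ and $Xy$, say $Xy$, is not
thin, and $\partial_x\partial_y\varphi(X)=\partial_x\varphi(X)\ge0$. Let
$Xxy$ be thin. For $\alpha$ and $\beta$ the claim follows from the convexity
of $t\mapsto t^+$. For $\mu$ we may assume by symmetry that $x=c_i$. Then
$Xy$ misses $P_i$, and (\ref{eq:murec}) gives
$$
  \partial_x\mu(X)=t(X)^++\mu(Xd_i)\ge t(Xy)^++\mu(Xyd_i)=\partial_x\mu(Xy).
$$

For (iii) let $X$ miss $P_i$. We may assume that $X$ is thin, as otherwise
all terms vanish. We have
$$
  \alpha(Xc_i)+\alpha(Xd_i)-\alpha(X)\le(\eps-u(X))^+ .
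$$
Indeed, the left hand side equals $\eps-u(X)$ if its first two terms are
positive, and it is at most 0 otherwise. Hence
$\partial_{c_i}\partial_{d_i}\alpha(X)\ge-(\eps-u(X))^+\ge-\eps$, and
similarly for $\beta$. By (\ref{eq:murec}),
$\partial_{c_i}\partial_{d_i}\mu(X)=t(X)^+$. Adding up,
$\partial_{c_i}\partial_{d_i}\gamma(X)\ge-F(u(X),v(X))\ge-\eps$.

Lemma \ref{lemma:criterion} now yields a book, and we identify its
restriction to the spine and one page $cd$. As $\alpha,\beta,\mu$ vanish on
$cd$, and $abc$, $abd$, $abcd$ have the same rank, the coordinates
$(a,b\|cd)$ and $(x\|abcd-x)$ are zero. At $X=\emptyset$ the operator
$\partial_c\partial_d$ takes the values $-\eps,-\eps,\eps$ on
$\alpha,\beta,\mu$. So $(c,d\|a)=(c,d\|b)=(c,d)=0$ by (\ref{eq:dict}), and
then $[abcd]=-\eps$ by (\ref{eq:murec}). The other six coordinates and the
profile of $z$ are $\partial_x\alpha(\emptyset)$,
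$\partial_x\beta(\emptyset)$ and $\mu(x)$ for $x=c,d,z$, and these have the
stated values.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:main}, part {\rm b)}]
The statement does not involve the weights of $c$, so we may set $u_c=0$ and
$v_c=\eps+v_d$. Define $\alpha$ as in part a); we have seen that it is
non-increasing and satisfies (ii) and (iii). The same is true for
$\beta(X)=(\eps+v_d-v(X))^+$, since by convexity
$\partial_x\partial_y\beta\ge0$ for all pairs $xy$.

A set $X$ is of {\em kind} 0 if it contains no $c_i$, of kind 2 if it
contains a page, and of kind 1 otherwise. Let $\tau=\tau(X)$, let $\ell$ be
the number of elements $d_i$ in $X$, and let $\zeta=1$ if $z\in X$ and
$\zeta=0$ otherwise. Put
\begin{gather*}
 A_j=(\eps-\zeta u_z-ju_d)^+,\qquad B_j=(\eps-\zeta v_z-jv_d)^+,\qquad
 E_j=(\eps-\zeta\Z-j\D)^+,\\
 F_j=A_j+B_j-E_j,\qquad W_j=E_j+E_{j+1}+\dots+E_{n-1},\qquad W_n=0.
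\end{gather*}
For $j\ge0$ we have $E_j\le\min\{A_j,B_j\}$, and $F_j$ is a value of the
function $F$, so (\ref{eq:F}) applies to it. The first two rows of the
following table restate $\alpha$ and $\beta$, and the third row defines
$\mu$. The last four rows follow by subtraction.
$$
\renewcommand\arraystretch{1.25}
\begin{array}{l|ccc}
 &\text{kind 0}&\text{kind 1}&\text{kind 2}\\ \hline
 \alpha(X)&A_{\ell-1}&A_{\ell-1}&0\\
 \beta(X)&B_{\ell-1}&0&0\\
 \mu(X)&W_\ell&W_{\tau-1}&W_{\tau-1}\\ \hline
 \partial_{c_i}\gamma(X),\ d_i\notin X&B_{\ell-1}&E_{\tau-1}&E_{\tau-1}\\
 \partial_{c_i}\gamma(X),\ d_i\in X&F_{\ell-1}&A_{\ell-1}&0\\
 \partial_{d_i}\gamma(X),\ c_i\notin X&
    A_{\ell-1}-A_\ell+B_{\ell-1}-B_\ell+E_\ell&
    \ A_{\ell-1}-A_\ell+E_{\tau-1}\ &E_{\tau-1}\\
 \partial_{d_i}\gamma(X),\ c_i\in X&\text{does not occur}&A_{\ell-1}&0
\end{array}
$$

Adding an element to $X$ can increase $\mu$ only when the kind changes from 0
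to 2. Then $\ell\ge1$, and $\mu$ grows by $E_{\ell-1}$, while $\alpha$ and
$\beta$ drop by $A_{\ell-1}$ and $B_{\ell-1}$. This proves (i).

Condition (ii) for $\gamma$ says that in each of the last four rows the entry
does not grow when an element outside $P_i$ is added to $X$. There are four
cases.
\begin{itemize}
\item The kind does not change. Every entry is non-increasing in $\ell$,
$\tau$ and $\zeta$. This follows from (\ref{eq:F}), from
$A_{\ell-1}-A_\ell=\min\{u_d,A_{\ell-1}\}$, and from
$B_{\ell-1}-B_\ell=\min\{v_d,B_{\ell-1}\}$.
\item The kind changes from 1 to 2. Then $\tau$ stays the same, and the claim
is visible from the table.
\item The kind changes from 0 to 1. Then $\ell$ stays the same, and $\tau$
becomes $\ell+1$. We need $B_{\ell-1}\ge E_\ell$, $F_{\ell-1}\ge A_{\ell-1}$
(here $\ell\ge1$) and $B_{\ell-1}\ge B_\ell$, all of which hold.
\item The kind changes from 0 to 2. Then $\ell=\tau\ge1$ stays the same. We
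need $B_{\ell-1}\ge E_{\ell-1}$, $F_{\ell-1}\ge0$ and $F_{\ell-1}\ge F_\ell$,
which hold as well.
\end{itemize}
If $X$ misses $P_i$, then the table and (\ref{eq:F}) give
$\partial_{c_i}\gamma(X)\ge0$ and $\partial_{c_i}\gamma(Xd_i)\le\eps$. This
proves (iii), so Lemma \ref{lemma:criterion} applies.

Let $\omega=\Psi_{n-1}(\eps-\D)$. On a single page the values are
$$\begin{array}{c|cccc}
 X&\emptyset&c&d&cd\\ \hline
 \alpha&\eps+u_d&\eps+u_d&\eps&0\\
 \beta&\eps+v_d&0&\eps&0\\
 \mu&\eps+\omega&\eps+\omega&\omega&\eps+\omega
\end{array}$$
By (\ref{eq:dict}) we get $(a,d\|b)=u_d$, $(b,d\|a)=v_d$, $(a,b\|d)=\omega$,
and
$$
 (b,d\|c)=(b,c\|d)=(c,d\|b)=(a,c\|b)=(a,c\|d)=(a,c)=(b,d\|ac)=0 .
$$
As $(b,d)=v_d+\eps$, we have $[bdac]=-\eps$. The four coordinates
$(x\|abcd-x)$ vanish as in part a), so the restriction is $g_0$. Finally
$\mu(z)=\Psi_n(\eps-\Z)$, and $\partial_z\alpha(\emptyset)$,
$\partial_z\beta(\emptyset)$ are the stated minima.
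\end{proof}

\section{Sharpness of book inequalities}\label{sec:sharp}

By Theorem \ref{thm:four}, books yield no further inequalities on four
elements. We now ask how much stronger an arbitrary information inequality of
the same form can be. For $y\ge1$ let $p(y)$ be the least $p\ge0$ such that
\begin{equation}\label{eq:p}
   [abcd]+y\,(\C+\D)+p\cdot(a,b\|c)\ge0
\end{equation}
holds on $\barH_4$. The book inequalities show that $p(y)\to0$, so
$\C=\D=0$ implies $[abcd]\ge0$ on $\barH_4$. The problem of G\'omez,
Mej\'\i a and Montoya \cite{gmm,boege-bouthat} is whether this implication is
{\em essentially conditional}, which means that $p(y)>0$ for every $y$.

\begin{theorem}\label{thm:sharp}
Let $y\ge1$ be an integer, and $q=36y+38$. Then
$$
    q^{-2q}\le p(y)\le4^{1-y}.
$$
\end{theorem}

The upper bound is known \cite{dfz,book}. The lower bound uses the following
construction, in which $a$ and $b$ are the endpoints of a random edge of a
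cube, and $c$ and $d$ describe two subcubes containing this edge. Entropy and
mutual information are denoted by $H$ and $I$.

\begin{lemma}\label{lemma:cube}
Let $e,U,V$ be random variables with finite ranges, $e$ taking values in the
finite set $\Omega$. Suppose that $U$ determines a set $S\subseteq\Omega$,
that $V$ determines a set $T\subseteq\Omega$, and that $S\cap T=\{e\}$ with
probability one. Then there are random variables $a,b,c,d$ with
$(a,b\|c)\le|\Omega|$, $\C=2I(e;U)$, $\D=2I(e;V)$, and
$$
   [abcd]=1-H(e)+I(e;U)+I(e;V)+I(U;V).
$$
\end{lemma}
\begin{proof}
Let $a$ be uniform on $\{0,1\}^\Omega$ and independent of $(e,U,V)$. Obtain
$b$ from $a$ by flipping the coordinate $e$; then $b$ is also uniform and
independent of $(e,U,V)$. Let $c$ consist of $U$ and the restriction of $a$
to $\Omega-S$. Let $d$ consist of $V$ and the restriction of $a$ to
$\Omega-T$. As $e\in S\cap T$, both restrictions can be computed from $b$ as
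well. Together they contain every coordinate of $a$ except $e$. With
$L=|\Omega|$ we get
\begin{align*}
 H(a)=H(b)&=L, & H(ab)&=L+H(e),\\
 H(ac)=H(bc)&=L+H(U), & H(abc)&=L+H(e,U),\\
 H(ad)=H(bd)&=L+H(V), & H(abd)&=L+H(e,V),
\end{align*}
and $H(cd)=L-1+H(U,V)$. Hence $(a,c\|b)=(b,c\|a)=I(e;U)$, and similarly for
$d$. Clearly $(a,b\|c)\le H(a)=L$. The last claim follows by substituting
into
\begin{align*}
 [abcd]={}&H(ab)+H(ac)+H(bc)+H(ad)+H(bd)\\
    &-H(a)-H(b)-H(cd)-H(abc)-H(abd).\qedhere
\end{align*}
\end{proof}

We take for $S$ and $T$ two touching spheres in a grid. The use of spheres to
force unique midpoints is due to Behrend \cite{behrend}, and underlies the
graphs of Ruzsa and Szemer\'edi \cite{rs}. Making the box much longer than
the shifts applied to it is familiar from the variant of these graphs in
\cite{fischer}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For the upper bound use (\ref{eq:book1}), which holds on $\barH_4$
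\cite{book}, with $s=\{\langle k,\ell\rangle:k+\ell\le2y-2\}$. The
coefficient of $[abcd]$ is $x=2^{2y-1}-1$. The coefficient of $\C$ is
$(2y-1)4^{y-1}\le yx$, and that of $\D$ is smaller. Thus
$p(y)\le1/x\le4^{1-y}$.

For the lower bound let $e$ be uniform on $\Omega=\{1,\dots,q^2\}^q$, and let
$w$ be uniform on $\{1,\dots,q^3\}^q$ and independent of $e$. Thus
$H(e)=2q\log q$ and $H(w)=3q\log q$. With $|\cdot|$ denoting Euclidean
length, put $r=|w|^2$ and
\begin{align*}
  U&=\langle e+w,r\rangle, & S&=\{\xi\in\Omega:|\xi-(e+w)|^2=r\},\\
  V&=\langle e-w,r\rangle, & T&=\{\xi\in\Omega:|\xi-(e-w)|^2=r\}.
\end{align*}
Both sets contain $e$. Since
$|\xi-e-w|^2+|\xi-e+w|^2=2|\xi-e|^2+2r$, they have no other common point.

Each coordinate of $e+w$ and of $e-w$ takes fewer than $q^3+q^2$ values, and
$r$ takes at most $q^7$ values. As $(1+1/q)^q<4\le q^2$, both $H(U)$ and
$H(V)$ are at most
$$
   q\log(q^3+q^2)+7\log q\le H(w)+9\log q .
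$$
Moreover, $H(U\|e)=H(V\|e)=H(w)$ and $H(U,V)=H(e)+H(w)$. Therefore
$$
  I(e;U)\le9\log q,\qquad I(e;V)\le9\log q,\qquad I(U;V)\le(q+18)\log q .
$$
Lemma \ref{lemma:cube} gives random variables with
\begin{equation}\label{eq:example}
  [abcd]\le(37-q)\log q,\qquad \C+\D\le36\log q,\qquad (a,b\|c)\le q^{2q}.
\end{equation}
For $q=36y+38$ the first two terms of (\ref{eq:p}) add up to at most
$-\log q\le-1$. Hence $p(y)\,q^{2q}\ge1$.
\end{proof}

The deduction of the next theorem from the positivity of $p$ is due to
G\'omez et al \cite{gmm}; we include a proof for completeness.

\begin{theorem}\label{thm:semialg}
For $N\ge4$ the cone $\barH_N$ is not semialgebraic.
\end{theorem}
\begin{proof}
By the Tarski--Seidenberg theorem \cite{bcr}, a set defined from
semialgebraic sets by a first-order formula over the reals is semialgebraic.
Suppose $\barH_N$ is semialgebraic. Then so is its coordinate projection
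$\barH_4$, and so is the graph of $p$. This graph has empty interior, so
$R(y,p(y))=0$ for some non-zero real polynomial $R$ and all $y\ge1$. Restrict
$y$ to the integers. As $p(y)>0$, we may divide $R$ by a power of its second
variable, and assume that $R(y,0)$ is not the zero polynomial. But
$$
   |R(y,0)|=|R(y,0)-R(y,p(y))|=O\big(y^{\deg R}\,4^{-y}\big)
$$
tends to zero, a contradiction.
\end{proof}

Matveev and Romashchenko \cite{matveev-romashchenko}, see also
\cite{stability}, bound the violation of the Ingleton inequality by
$O(\delta\log(1/\delta))$ when $\C+\D\le\delta$ and the entropies are
bounded. Dividing the examples in (\ref{eq:example}) by $q^{2q}$, and putting
$\delta=36q^{-2q}\log q$, gives points of $\barH_4$ where the violation is at
least of order $\delta\log(1/\delta)/\log\log(1/\delta)$.

Theorem \ref{thm:sharp} places $\log(1/p(y))$ between constant multiples of
$y$ and of $y\log y$, and we leave its exact order open. Any improvement on
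the order given by the book inequalities would have a strong consequence in
graph theory. Suppose the edges of a bipartite graph with $m$ vertices in
each class are partitioned into $t$ induced matchings of size $\theta m$. Let
$UV$ be a uniformly chosen edge, let $e$ be its matching, and let $S$ and $T$
be the sets of matchings which cover $U$ and $V$, respectively. Then
$S\cap T=\{e\}$ and $H(e)=\log t$. Both $I(e;U)$ and $I(e;V)$ are at most
$\log(1/\theta)$, and $I(U;V)\le\log(m/(\theta t))$. By Lemma
\ref{lemma:cube},
$$
   \log(t^2/m)\le1+(4y+3)\log(1/\theta)+t\,p(y).
$$
If $p(y)^{1/y}\to0$, then $t\,p(y)\le1$ for some $y=o(\log t)$, and so
$t\le m^{1/2+o(1)}$ for every fixed $\theta>0$. For small $\theta$, the upper
bounds known to us do not even give $t\le m^{0.99}$; see \cite{fhs}.

\end{document}
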